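\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainA}{Theorem \ref{thm:main}(a)}
\newtheorem*{mainB}{Theorem \ref{thm:main}(b)}

\newcommand\id{\operatorname{id}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}

\title[Edge sizes and independence densities]{Almost all independence densities of rank $k$ hypergraphs are achieved with two edge sizes, but one size is not enough}
\author{Claude}
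\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Balister, Bollob\'as and Gunderson proved that every positive independence density of a countable hypergraph of rank at most $k$ is achieved by a finite hypergraph of rank at most $k$, and asked whether the finite hypergraph can be taken to be $k$-uniform. We show that, with finitely many exceptions for each $k$, it can be taken to have edges of sizes $k-1$ and $k$ only. We also show that this is best possible: for every $k \geq 3$ there are countable $k$-uniform hypergraphs whose densities are achieved only by finite hypergraphs with many edges of size $k-1$, if the rank is to stay at most $k$. This answers their question in the negative for all $k\geq 3$. On the other hand, for each $k$ there is a $K$ such that every positive density in rank $k$ is achieved by a finite $K$-uniform hypergraph.
\end{abstract}

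\maketitle

\section{Introduction}\label{sec:intro}

A set of vertices of a hypergraph $\cH$ is \emph{independent} if no edge of $\cH$ lies inside it. For finite $\cH$, write $\cI(\cH)$ for the family of independent sets and $i(\cH)$ for their number. Given $p \in (0,1)$, let $X$ be a random set containing each vertex independently with probability $p$. The \emph{independence $p$-density} of $\cH$ is
\[
 \id_p(\cH) = \mathbb{P}(X \text{ is independent in } \cH),
\]
and $\id(\cH) = \id_{1/2}(\cH)$ is its \emph{independence density}. For countable $\cH$, this probability is the limit of the densities of any increasing sequence of finite induced subhypergraphs that exhausts $\cH$. The \emph{rank} of $\cH$ is the supremum of the sizes of its edges, and $\mathbf{H}_{k,p}$ denotes the set of independence $p$-densities of countable hypergraphs of rank at most $k$.

Bonato, Brown, Kemkes and Pra{\l}at \cite{BBKP11} began the study of independence densities of countable graphs. Bonato, Brown, Mitsche and Pra{\l}at \cite{BBMP14} extended it to hypergraphs and proved that $\mathbf{H}_{k,1/2}$ consists of rational numbers. The main theorem of Balister, Bollob\'as and Gunderson \cite{BBG16} states that $\mathbf{H}_{k,p}$ is closed and that
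\begin{equation}\label{eq:BBG}
 \mathbf{H}_{k,p} = \{0\} \cup \{\id_p(\cH) \mid \cH \text{ is finite and has rank at most } k\}.
\end{equation}
An independence density is the satisfaction probability of a CNF formula with only negative literals. Following work of Akmal and Williams \cite{AW21}, Tantau \cite{T22} showed that the satisfaction probabilities of all formulas with at most $k$ literals in each clause form a closed set without infinite increasing sequences, and that each value is attained by only finitely many formulas, up to equivalence and renaming of variables.

These results give no lower bound on the sizes of the edges in \eqref{eq:BBG}. Indeed, the proof of \eqref{eq:BBG} replaces large sunflowers by their kernels, and so creates small edges even when it starts from a uniform hypergraph. For $k=2$ and $p=1/2$ it is shown in \cite{BBG16} that the small edges can be removed again. The second question in \cite[Section 4]{BBG16} asks whether this remains true for $k>2$: is every positive independence density of a countable $k$-uniform hypergraph that of a finite $k$-uniform hypergraph?

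Our main result strengthens \eqref{eq:BBG} at $p=1/2$ by confining the edges to the two largest sizes, and shows that one cannot go further.

\begin{theorem}\label{thm:main}
Let $k \geq 3$.
\begin{enumerate}[(a)]
\item All but finitely many positive elements of $\mathbf{H}_{k,1/2}$ are independence densities of finite hypergraphs in which every edge has size $k-1$ or $k$. For $k=3$ there are no exceptions.
\item For every $p \in (0,1)$ and $m \geq 1$, there is a countable $k$-uniform hypergraph $\cH$ with $\id_p(\cH)>0$ such that every finite hypergraph of rank at most $k$ with independence $p$-density $\id_p(\cH)$ has at least $m$ edges of size $k-1$.
\end{enumerate}
\end{theorem}

Part (b) answers the question from \cite{BBG16} in the negative for every $k \geq 3$. Since $m$ is arbitrary, infinitely many densities are missed by finite $k$-uniform hypergraphs, so the size $k-1$ cannot be dropped from (a). We do not know whether exceptions in (a) actually occur for $k \geq 4$. Uniformity can be recovered by increasing the rank.

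\begin{corollary}\label{cor:uniform}
Let $k \geq 2$. All but finitely many positive elements of $\mathbf{H}_{k,1/2}$ are independence densities of finite hypergraphs that are $k$-uniform or $(k+1)$-uniform. Moreover, there is a $K=K(k)$ such that every positive element of $\mathbf{H}_{k,1/2}$ is the independence density of a finite $K$-uniform hypergraph.
\end{corollary}

Some restriction on $p$ is necessary in (a). By inclusion--exclusion, for a finite hypergraph $\cH$ the number $1-\id_p(\cH)$ lies in $p^2\mathbb{Z}[p]$ if all edges have size at least two, and in $p+p^2\mathbb{Z}[p]$ if exactly one edge has size one and the rest are larger. These two sets are disjoint unless $1/p$ is an algebraic integer. Thus (a) fails for all other $p$, and for such $p$ it is easy to see that uniform hypergraphs do not suffice. No arithmetic obstruction of this kind is available at $p=1/2$.

Section~\ref{sec:prelim} collects some basic lemmas. Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:uniform} are proved in Section~\ref{sec:positive}, and Theorem~\ref{thm:main}(b) in Section~\ref{sec:negative}. We close with open problems in Section~\ref{sec:open}.

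\section{Preliminaries}\label{sec:prelim}

Throughout, $q=1-p$ and $\lambda=p/q$. Isolated vertices do not affect densities, so we identify a hypergraph with its set of edges and write $V(\cH)$ for their union. An edge of size one is a \emph{loop}. The empty edge is allowed, and gives density $0$. For a set $A$ disjoint from $V(\cH)$, put $A*\cH=\{A\cup e \mid e \in \cH\}$; we write $v*\cH$ for $\{v\}*\cH$.

A hypergraph is \emph{reduced} if no edge contains another. Discarding non-minimal edges does not change the density. When $k$ and $p$ are understood, a \emph{realization} of $x$ is a finite reduced hypergraph of rank at most $k$ with independence $p$-density $x$.

A \emph{sunflower} with \emph{kernel} $A$ and $r$ \emph{petals} consists of edges $A\cup P_1,\dots,A\cup P_r$, where the $P_i$ are non-empty and disjoint from $A$ and from each other. If $\cH$ has rank at most $k$ and contains such a sunflower, then
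\begin{equation}\label{eq:sunflower}
 \mathbb{P}(A \subseteq X \text{ and } X \text{ is independent in } \cH) \leq (1-p^k)^r.
\end{equation}
In particular, an edge of size less than $k$ can be replaced by an infinite $k$-uniform sunflower on new petals without changing the density. Hence every positive element of $\mathbf{H}_{k,p}$ is the density of a countable $k$-uniform hypergraph.

The first lemma is a form of the compactness argument of \cite{BBG16}; for part (a) at $p=1/2$, see also \cite{T22}.

\begin{lemma}\label{lem:compact}
Fix $k$, $p$ and $x \geq 0$.
\begin{enumerate}[(a)]
\item Up to isomorphism, $x$ has only finitely many realizations.
\item If $\cH$ is a finite hypergraph of rank at most $k$ and $\id_p(\cH)$ is sufficiently close to $x$, then there is a realization $\cC$ of $x$ such that every edge of $\cH$ contains an edge of $\cC$, and every edge of $\cC$ of size $k$ is an edge of $\cH$.
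\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\cH_n)$ be a sequence of finite hypergraphs of rank at most $k$. We claim that, along a subsequence, there are hypergraphs $\cC_n$ with boundedly many edges and numbers $r_n\to\infty$ such that every edge of $\cH_n$ contains an edge of $\cC_n$, and every edge of $\cC_n$ is an edge of $\cH_n$ or the kernel of a sunflower in $\cH_n$ with at least $r_n$ petals.

Use induction on $k$, the case $k=0$ being trivial. If $\emptyset \in \cH_n$ infinitely often, or if the matching numbers are unbounded, take $\cC_n=\{\emptyset\}$. Otherwise we may assume that one finite set $S$ meets every edge of every $\cH_n$. For each non-empty $B\subseteq S$ in turn, apply the induction hypothesis to $\{e\setminus S \mid e\in\cH_n,\ e\cap S=B\}$ and add $B$ to the resulting sets. Together these sets form $\cC_n$.

We may assume that the $\cC_n$ are reduced and pairwise isomorphic. By \eqref{eq:sunflower}, $\id_p(\cH_n)-\id_p(\cC_n)\to 0$. Kernels have size less than $k$, so (b) follows by applying the claim to a sequence of counterexamples. If the $\cH_n$ are realizations of $x$, then $\id_p(\cC_n)=\id_p(\cH_n)$. Every set independent in $\cC_n$ is independent in $\cH_n$, so the two hypergraphs have the same independent sets and, being reduced, are equal. This proves (a).
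\end{proof}

The next lemma lets us compare sums of powers of $q$ term by term.

\begin{lemma}\label{lem:separate}
Let $T$ and $Y$ range over finite sets, let $\alpha_T,\beta_Y>0$ be fixed, and let $a_T,b_Y$ be integers depending on $n$, with $|a_T-a_{T'}|\to\infty$ whenever $T\neq T'$. Suppose that $\sum_Y \beta_Yq^{b_Y}=\sum_T\alpha_Tq^{a_T}$ for infinitely many $n$. Then there is a surjection $Y\mapsto\phi(Y)$ such that, along a subsequence, each $b_Y-a_{\phi(Y)}$ is constant and
\[
 \sum_{\phi(Y)=T}\beta_Yq^{b_Y}=\alpha_Tq^{a_T}\qquad\text{for every }T.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence on which the difference of any two exponents is constant or tends to $\pm\infty$, and group together the terms whose exponents differ by constants. After moving all terms to one side, each group sums to a constant times a power of $q$. All these constants vanish, since otherwise one group would dominate the rest. By positivity, each group contains terms from both sides, and it contains only one from the right-hand side.
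\end{proof}

The inequality in the last lemma of this section is related to the Kruskal--Katona bound on the number of independent sets (see Cutler and Radcliffe \cite{CR13}). We need the case of equality, so we give a direct proof.

\begin{lemma}\label{lem:KK}
If $\cH$ consists of $t\geq1$ edges of size $h\geq 1$, then $1-\id_p(\cH)\geq p^{h-1}(1-q^t)$, with equality only if $\cH$ is a sunflower with a kernel of size $h-1$.
\end{lemma}

\begin{proof}
Use induction on $h+t$; the case $h=1$ is clear. Let $v$ be a vertex of maximum degree $a$. If $a=t$, delete $v$ from every edge and use induction. Otherwise put $b=t-a$ and condition on whether $v\in X$. If $v\in X$, consider only the $a$ edges through $v$; if not, consider the other $b$. This gives
\[
 1-\id_p(\cH)\geq p^{h-1}(1-q^a)+qp^{h-1}(1-q^b)
 =p^{h-1}\big(1-q^t+(q-q^a)(1-q^b)\big).
\]
The last product is positive if $a\geq2$. If $a=1$, the edges are disjoint, and the first inequality is strict because we ignored $b$ of them when $v\in X$.
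\end{proof}

\section{Removing small edges}\label{sec:positive}

In this section $p=1/2$. The plan is to lower the density by a tiny amount, and then to restore the loss exactly by replacing one small edge $D$ with $D*G$ for a suitable graph $G$. This calls for small graphs with a prescribed number of independent sets.

The possible values of $i(G)$ have been studied by Kov\'acs and Nagy \cite{KN25}, who showed that $n$-vertex graphs give $2^{n-o(n)}$ values for infinitely many $n$; see also \cite{CHP26, NPS26}. The next lemma is in the spirit of their work, and we claim no priority for it. We need every value in a range, so we include a proof.

\begin{lemma}\label{lem:graphs}
For each $\varepsilon>0$, every integer $M\geq2$ equals $i(G)$ for some graph $G$ with at most $\log_2M+O_\varepsilon((\log_2 M)^\varepsilon)$ vertices.
\end{lemma}

\begin{proof}
Fix an integer $j>\max\{1,1/\varepsilon\}$. The graph will consist of an independent set $U$ of size $a$ and several \emph{gadgets}, any two of which are completely joined. Let $\partial T$ be the set of neighbours in $U$ of a set $T$. Then $i(G)$ is $2^a$ plus a contribution $\sum_T2^{a-|\partial T|}$ from each gadget, where $T$ runs over the non-empty independent sets of that gadget.

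For $0\leq h\leq a$, a one-vertex gadget with $h$ neighbours in $U$ contributes $2^{a-h}$. If $\mu=\min\{h,a-h\}$ is at least $2^j$, we can control many digits at once. Put $t=\lfloor\mu^{1/j}/2\rfloor$, so that $\mu/4^j\leq t^j\leq\mu/2^j$. Take $j$ disjoint cliques $\{(l,i)\mid 0\leq i<t\}$, $1\leq l\leq j$, with no edges between them. A \emph{transversal} contains one vertex of each clique. Use the following disjoint subsets of $U$.
\begin{itemize}
\item For each transversal $\tau$, a \emph{switch} of $2^{j-1}$ vertices. Their neighbourhoods in the gadget are the odd subsets of $\tau$ if the switch is \emph{off}, and the even subsets of $\tau$ if it is \emph{on}.
\item For each $l$, a set of $t^j$ vertices, $it^{l-1}$ of which are joined to $(l,i)$.
\item A set of $h-\kappa$ vertices joined to the whole gadget. Here $\kappa$ is the number of switch vertices with a neighbour in a given transversal when all switches are off. By symmetry it does not depend on the transversal, and $\kappa\leq2^{j-1}t^j\leq h/2$.
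\end{itemize}
These sets have at most $h+2^jt^j\leq a$ vertices in total, so they fit into $U$.

With all switches off, $|\partial\tau|$ takes each of the values $h,\dots,h+t^j-1$ exactly once, and the gadget contributes at most $(t+1)^j2^{a-h/2}\leq 2^jh2^{a-h/2}$. Call this its \emph{base contribution}. A non-empty set has equally many odd and even subsets. Hence turning on the switch of $\tau$ lowers $|\partial\tau|$ by one and changes $|\partial T|$ for no other independent set $T$ of the gadget. We can therefore add any selection of the numbers $2^{a-h},\dots,2^{a-h-t^j+1}$ to the base contribution.

Starting at $h=0$, cover $\{0,\dots,a\}$ by consecutive intervals, using an interval of length $t^j$ when $\mu\geq2^j$ and of length one otherwise. There are $O_j(\log a)$ intervals, so their gadgets have $O_j(a^{1/j}\log a)$ vertices in total. The base contributions sum to at most $c2^a$, where $c$ is an integer depending only on $j$.

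If $M< 4(c+1)$, take a clique on $M-1$ vertices. Otherwise choose $a$ with $(c+1)2^a\leq M<(c+1)2^{a+1}$. Subtracting $2^a$ and the base contributions from $M$ leaves a non-negative integer less than $(c+1)2^{a+1}$. The switches and the optional one-vertex gadgets supply its remainder modulo $2^a$. At most $2(c+1)$ further one-vertex gadgets, with no neighbours in $U$, supply the rest.
\end{proof}

Write $i_{\geq d}(G)$ for the number of independent sets of size at least $d$.

\begin{corollary}\label{cor:graphs}
Let $d\geq2$ and $0<\varepsilon<1$. If $N$ is sufficiently large, then every integer $M$ with $0\leq M\leq2^{N-N^\varepsilon}$ equals $i_{\geq d}(G)$ for some graph $G$ on $N$ vertices.
\end{corollary}

\begin{proof}
Since $d\geq2$, the function $i_{\geq d}$ is additive under complete joins. By Lemma~\ref{lem:graphs} (or trivially, if $M\leq 1$), there is a graph $G_1$ with at most $N-N^\varepsilon/2$ vertices and $0\leq M-i_{\geq d}(G_1)\leq N^d$.

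Let $g(h)$ be the value of $i_{\geq d}$ on the edgeless graph with $h\geq d$ vertices. Then $g(d)=1$, $g(h)\geq2^{h-d}$ and $g(h+1)=2g(h)+\binom{h}{d-1}\leq(d+2)g(h)$. The greedy algorithm therefore writes $M-i_{\geq d}(G_1)$ as a sum of $O_d(\log N)$ numbers $g(h)$ with $h=O_d(\log N)$. Join the corresponding edgeless graphs to $G_1$, and then join single vertices until there are $N$ vertices.
\end{proof}

We can now show that, in a large hypergraph, one edge of size at most $k-2$ is enough to remove all small edges.

\begin{proposition}\label{prop:uniform}
For each $k\geq3$ there is an $n_0$ with the following property. If $\cH$ is a finite reduced hypergraph of rank at most $k$ with $|V(\cH)|\geq n_0$, and some edge of $\cH$ has size at most $k-2$, then $\id(\cH)$ is the independence density of a finite $k$-uniform hypergraph.
\end{proposition}

\begin{proof}
Put $n=|V(\cH)|$, $c=2^{-k}$ and $\eta=1/(2k4^k)$. Let $\nu(B)$ be the largest number of petals of a sunflower in $\cH$ with kernel $B$. There are at least $n/k^2$ edges of some one size, so the Erd\H{o}s--Rado sunflower lemma \cite{ER60} gives a set $A$ with $\nu(A)\geq r$, where $r=n^{1/(2k)}$.

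Let $D$ be an edge of size at most $k-2$. As long as some $B\subsetneq D$ has $\nu(B)\geq\eta r$, replace $(A,D,r)$ by $(B,B,\eta r)$. This stops after at most $k-2$ steps. At that point
\[
 r\geq\eta^kn^{1/(2k)},\qquad \nu(A)\geq r,\qquad \nu(B)<\eta r\ \text{ for all }B\subsetneq D.
\]
The set $A$ is independent in $\cH$, being a proper subset of an edge, and it is not a proper subset of $D$. Hence $D$ is a minimal edge of $\cH_1=\cH\cup\{A\}$.

Let $\cH_2$ consist of the edges of $\cH_1$ that do not contain $D$. For each $B\subsetneq D$, take the vertices of a maximum matching in $\{e\setminus D\mid e\in\cH,\ e\cap D=B\}$. If $A\in\cH_2$, also take one vertex of $A\setminus D$. This gives a set $S\subseteq V(\cH)\setminus D$ that meets every edge of $\cH_2$, with
\[
 |S|\leq2^kk\eta r+1=cr/2+1.
\]

Add $n$ isolated vertices to obtain a set $V$ of size $N=2n$, and count all independent sets inside $V$. The difference $i(\cH)-i(\cH_1)$ counts the independent sets of $\cH$ that contain $A$. It is at least $2^n$, and by \eqref{eq:sunflower} it is at most $2^{N-cr}$. Let $b\leq N^k$ be the number of sets of size less than $k$ that are not independent in $\cH_1$. Put $W=V\setminus(D\cup S)$ and $M=i(\cH)-i(\cH_1)-b$. For large $n$ we have $|W|\geq n$ and
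\[
 0\leq M\leq2^{N-cr}\leq2^{|W|-cr/3}\leq2^{|W|-|W|^{1/(3k)}}.
\]
Since $d=k-|D|\geq2$, Corollary~\ref{cor:graphs} gives a graph $G$ on $W$ with $i_{\geq d}(G)=M$.

The hypergraph
\[
 \cH_3=\cH_2\cup\{D\cup\{v\}\mid v\in S\}\cup(D*G)
\]
has rank at most $k$. Its independent sets are those of $\cH_1$ together with the sets $D\cup I$, where $I\subseteq W$ is independent in $G$. Let $\cH_4$ consist of all $k$-subsets of $V$ that contain an edge of $\cH_3$. A set of size at least $k$ is independent in $\cH_4$ exactly when it is independent in $\cH_3$, and all smaller sets are independent in $\cH_4$. Thus $i(\cH_4)=i(\cH_1)+b+i_{\geq d}(G)=i(\cH)$.
\end{proof}

\begin{mainA}
For $k\geq3$, all but finitely many positive elements of $\mathbf{H}_{k,1/2}$ are independence densities of finite hypergraphs in which every edge has size $k-1$ or $k$. For $k=3$ there are no exceptions.
\end{mainA}

\begin{proof}
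By \eqref{eq:BBG}, each positive element has a realization $\cH$. If $\cH$ has an edge of size at most $k-2$, then Proposition~\ref{prop:uniform} applies unless $|V(\cH)|<n_0$, which excludes only finitely many values.

For $k=3$, note that a loop in a reduced hypergraph meets no other edge. It can be replaced by the complete $3$-uniform hypergraph on five new vertices, which also has density $1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
A realization that is not $k$-uniform has an edge of size at most $(k+1)-2$. The first assertion therefore follows from Proposition~\ref{prop:uniform} with $k+1$ in place of $k$.

With $k+2$ in place of $k$, the same proposition shows that all but finitely many positive elements of $\mathbf{H}_{k,1/2}$ are densities of finite $(k+2)$-uniform hypergraphs. Replace each vertex of such a hypergraph by a class of $2h-1$ vertices, and each edge by all the sets formed from $h$ vertices of each of its classes. A random set contains a majority of a class with probability $1/2$, so the resulting $h(k+2)$-uniform hypergraph has the same density.

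The remaining elements are dyadic rationals. It suffices to show that each dyadic $x\in(0,1]$ is the density of a finite $K$-uniform hypergraph for all large $K$, and we do so by induction on the denominator. For $x=1$, take no edges. If $x\leq1/2$, take a $K$-uniform hypergraph of density $2x$ and add a disjoint complete $K$-uniform hypergraph on $2K-1$ vertices. If $1/2<x<1$, take $v*\cH$, where $\cH$ is $(K-1)$-uniform with density $2x-1$.
\end{proof}

\section{Densities that require small edges}\label{sec:negative}

Fix any $p\in(0,1)$. We shall start from a sunflower with edges of size $k-2$, and replace these edges one at a time. Each replacement raises the density by a tiny amount, chosen so that every realization has to make essentially the same replacement. All steps but the last build a prescribed $3$-uniform hypergraph, and the last step forces edges of size $k-1$.

The increments have the following form. Let $\cJ$ be a $3$-uniform hypergraph on $[s]=\{1,\dots,s\}$, possibly with isolated vertices. Form $\cJ_n$ by attaching to each $i\in[s]$ a star with $n^i$ new leaves. Writing $a(T)=\sum_{i\in T}n^i$, we have
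\begin{equation}\label{eq:Jn}
 \id_p(\cJ_n)=q^s\sum_{T\in\cI(\cJ)}\lambda^{|T|}q^{a(T)}\leq(1-p^2)^s.
\end{equation}

\subsection{Centres and levels}

Fix $\cJ$, a finite $3$-uniform hypergraph $\cF$ and an integer $\sigma\geq0$. Suppose that for infinitely many $n$ we are given a finite reduced hypergraph $\cL$ of rank at most two, depending on $n$ and possibly sharing vertices with $\cF$, such that
\begin{equation}\label{eq:match}
 \id_p(\cF\cup\cL)=q^\sigma\id_p(\cJ_n).
\end{equation}
We pass to subsequences and relabel the vertices outside $\cF$ freely. Asymptotic notation refers to $n\to\infty$.

The right-hand side of \eqref{eq:match} is at least $q^{s+\sigma}$, so $\cL$ has bounded matching number, and hence a vertex cover of bounded size. We may assume that each vertex of this cover has bounded degree or degree tending to infinity. Call the vertices of the second kind \emph{centres}, and let $C$ be the set of centres. Let $V$ consist of $V(\cF)$, the cover, and the neighbours of the cover vertices of bounded degree. We may assume that $V$, $C$ and $\cB=\cF\cup\cL[V]$ do not depend on $n$. No centre is a loop, and every edge of $\cL$ not inside $V$ joins a centre to a vertex outside $V$.

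For $Y\subseteq V$, let $N(Y)$ be the set of neighbours of $Y\cap C$ outside $V$. Then
\[
 \id_p(\cF\cup\cL)=\sum_{Y\in\cI(\cB)}p^{|Y|}q^{|V|-|Y|}q^{|N(Y)|}.
\]
By \eqref{eq:Jn} and Lemma~\ref{lem:separate}, there is a fixed surjection $\phi\colon\cI(\cB)\to\cI(\cJ)$ such that
\begin{equation}\label{eq:phi}
 |N(Y)|=a(\phi(Y))+O(1)
\end{equation}
and, for each $T\in\cI(\cJ)$,
\begin{equation}\label{eq:class}
 \mathbb{P}\big(X\text{ is independent in }\cF\cup\cL\text{ and }\phi(X\cap V)=T\big)=q^{s+\sigma}\lambda^{|T|}q^{a(T)}.
\end{equation}
By \eqref{eq:phi}, $\phi(Y)=\phi(Y\cap C)$, and this set is empty exactly when $Y\cap C$ is. Let $\cR$ consist of the minimal edges of $\cB$ that avoid $C$. The case $T=\emptyset$ of \eqref{eq:class} reads
\begin{equation}\label{eq:R}
 \id_p(\cR)=q^{s+\sigma-|C|}.
\end{equation}

The \emph{level} of a centre $c$ is $\ell(c)=\max\phi(\{c\})$. Thus $|N(c)|=(1+o(1))n^{\ell(c)}$, and $\max\phi(Y)$ is the largest level of a centre in $Y$.

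\begin{lemma}\label{lem:good}
We have $s\leq|C|\leq s+\sigma$. All but at most $4\sigma$ centres can be designated \emph{good} in such a way that $|N(c)|=n^{\ell(c)}+O(1)$ for each good $c$, and any two good centres $c,c'$ have different levels, are non-adjacent in $\cL$, and satisfy $|N(c)\cap N(c')|=O(1)$.
\end{lemma}

\begin{proof}
For each $j\in[s]$, some $Y$ has $\phi(Y)=\{j\}$. It contains a centre $c$ of level $j$, and $|N(c)|\leq|N(Y)|$ forces $\phi(\{c\})=\{j\}$. So $|C|\geq s$, while $|C|\leq s+\sigma$ by \eqref{eq:R}. Call a centre \emph{solitary} if no other centre has the same level. At most $2\sigma$ centres are not solitary.

Let $c$ be solitary of level $j$, and let $i<j$. As $\cJ$ is $3$-uniform, some $Y$ has $\phi(Y)=\{i,j\}$. Then $c\in Y$ and $|N(Y)\setminus N(c)|=n^i+O(1)$. So for some centre $c'\in Y$, the size of $N(c')\setminus N(c)$ is at least a positive constant times $n^i$ and at most $n^i+O(1)$. By \eqref{eq:phi}, $\phi(\{c,c'\})=\{i,j\}$. Write $\pi_c(i)=c'$. The map $\pi_c$ is injective, and $i\leq\ell(\pi_c(i))<j$.

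If a solitary centre $c'$ equals $\pi_c(\ell(c'))$, then $c$ and $c'$ are non-adjacent and $|N(c)\cap N(c')|=O(1)$. Call the solitary centre $c$ good if $\ell(\pi_c(i))=i$ for all $i<j$. The good centres then have the stated properties.

Suppose that $c$ is solitary but not good. Take the largest $i$ for which $z=\pi_c(i)$ has level greater than $i$. Then $\pi_c(\ell(z))$ is another centre of level $\ell(z)$, so $z$ is not solitary. Also $N(c)$ contains all but $o(|N(z)|)$ vertices of $N(z)$. If a solitary centre $c'$ of smaller level than $c$ gave rise to the same $z$, then $\ell(c')>\ell(z)>i$, and so $c'=\pi_c(\ell(c'))$. But then $|N(c)\cap N(c')|=O(1)$, although both sets contain most of $N(z)$. Hence $c\mapsto z$ is injective, and at most $2\sigma$ solitary centres are not good.
\end{proof}

When $\sigma=0$, this determines everything.

\begin{lemma}\label{lem:rigid}
Let $\cJ$ be a copy of $\cF$ on $[s]$, possibly with isolated vertices added, and let $n$ be sufficiently large. If $\cL$ satisfies \eqref{eq:match} with $\sigma=0$, then there is an isomorphism $\cF\cup\cL\to\cJ_n$ taking $\cF$ to $\cJ$ and $\cL$ to the attached stars.
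\end{lemma}

\begin{proof}
Apply the preceding discussion to a sequence of counterexamples. All centres are good, and we can identify $C$ with $[s]$ by levels. Then $\phi(Y)=Y\cap C$, so a subset of $C$ is independent in $\cB$ if and only if it is independent in $\cJ$. Every edge of $\cJ$ is therefore an edge of $\cF$, and $\cF=\cJ$ because they have equally many edges.

By \eqref{eq:R}, $\cR$ has no edges, so every edge of $\cL$ joins a centre to a non-centre. Now \eqref{eq:class} says that each $T\in\cI(\cJ)$ has exactly $a(T)$ neighbours in $\cL$. Taking $|T|=1$ and $|T|=2$ shows that $\cL$ consists of disjoint stars of the required sizes, a contradiction.
\end{proof}

\subsection{Forcing loops}

When $\sigma>0$, the hypergraph $\cL$ may have spare centres, and one term of \eqref{eq:Jn} may be shared among several sets $Y$. The next lemma limits the ways in which this can happen.

Partition a finite set into \emph{blocks} of size one or two, and let $\Omega$ be the family of subsets with at most one element in each block. Two members of $\Omega$ are \emph{neighbours} if they differ in exactly one element. Call $f\colon\Omega\to[0,\infty)$ \emph{tame} if
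\begin{equation}\label{eq:tame}
 f(T_1)f(T_2)\leq f(T)f(T_{12})
\end{equation}
whenever $T_1$ and $T_2$ are neighbours of $T$ obtained by changes in different blocks, both additions or both deletions, and $T_{12}$ results from making both changes.

\begin{lemma}\label{lem:tame}
Let $f_1,\dots,f_M$ be tame, with $\sum_\alpha f_\alpha\leq1$ on $\Omega$. Then the set $\cD$ on which the sum is less than $1$ is empty or has size at least $3^{-3M-3}|\Omega|$.
\end{lemma}

\begin{proof}
Let $T\in\cD$, and let $T_1,\dots,T_h\notin\cD$ be neighbours of $T$ obtained by changes in distinct blocks, all additions or all deletions. We show that $h\leq M+1$.

Put $A=\{\alpha\mid f_\alpha(T)>0\}$. By \eqref{eq:tame}, each $f_\alpha$ with $\alpha\notin A$ is positive on at most one $T_i$. Discard these $T_i$, of which there are at most $M-|A|$. Each remaining $T_i$ has $\sum_{\alpha\in A}f_\alpha(T_i)=1$. If any remain, put $\theta=\sum_{\alpha}f_\alpha(T)\in(0,1)$ and define
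\[
 u_i=\left(\frac{f_\alpha(T_i)-f_\alpha(T)/\theta}{\sqrt{f_\alpha(T)}}\right)_{\alpha\in A}.
\]
For $i\neq j$, \eqref{eq:tame} gives
\[
 \langle u_i,u_j\rangle=\sum_{\alpha\in A}\frac{f_\alpha(T_i)f_\alpha(T_j)}{f_\alpha(T)}-\frac1\theta\leq1-\frac1\theta<0.
\]
At most $|A|+1$ vectors in $\mathbb{R}^A$ can have pairwise negative inner products, so $h\leq M+1$.

Each block allows at most two additions, so every $T\in\cD$ has at most $3M+3$ neighbours outside $\cD$. It remains to see that a non-empty family whose members each have at most $d$ neighbours outside it has size at least $3^{-d}|\Omega|$. Use induction on the number of blocks, splitting the family into two or three parts according to the last block. If all parts are non-empty, apply induction to each. Otherwise some non-empty part neighbours an empty one. Induction applies to that part with $d-1$ in place of $d$, and gives size at least $3^{-(d-1)}|\Omega|/3$.
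\end{proof}

The hypergraphs that we shall build have the following form. Put $\cF_0=\emptyset$ and
\begin{equation}\label{eq:layers}
 \cF_j=\cF_{j-1}\cup(v_j*\Sigma_j),
\end{equation}
where $v_j$ is a new vertex, called a \emph{hub}, and $\Sigma_j$ is a non-empty union of disjoint stars. The set $Q_j$ of \emph{roots} (central vertices) of these stars contains $V(\cF_{j-1})$. Each star has at least one leaf, and all leaves are new vertices.

\begin{proposition}\label{prop:loops}
For each $m\geq1$ there is an $r=r(m,p)$ with the following property. Let $\cF=\cF_{m+1}$ be as in \eqref{eq:layers}, where each of $\Sigma_1,\dots,\Sigma_m$ has at least $r+m$ stars. Let $\cJ=\{s\}*\cM$, where $\cM$ is a matching in $[s-1]$ with $\rho=|Q_{m+1}|-m$ edges. If $n$ is sufficiently large, then every $\cL$ satisfying \eqref{eq:match} with $\sigma=m$ has loops at $v_1,\dots,v_m$.
\end{proposition}

\begin{proof}
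Suppose that, for some $j\leq m$ and infinitely many $n$, there is such an $\cL$ with no loop at $w=v_j$. We use the notation of the previous subsection. In this proof, a \emph{constant} depends only on $m$ and $p$, whereas $O(1)$ terms may depend on everything except $n$.

Put $Q=Q_{m+1}\setminus\{v_1,\dots,v_m\}$, so that $|Q|=\rho$. We need two properties of $\cF$.
\begin{enumerate}[(F1)]
\item Every edge contains a hub. If it contains exactly one, then its other two vertices form an edge of the forest $\Sigma_1\cup\dots\cup\Sigma_{m+1}$, and at least one of them lies in $Q$.
\item There are $r$ disjoint pairs $P\subseteq Q$ with $P\cup\{w\}\in\cF$.
\end{enumerate}
Let $G$ be the set of good centres that are not hubs and have level less than $s$. Then $|G|\leq s-1$ and $|C\setminus G|\leq5m+2$.

Split $\cI(\cJ)$ into $\Omega_0$, the sets not containing $s$, and $\Omega_1$, the sets containing $s$. Ignoring the element $s$, both have the form considered in Lemma~\ref{lem:tame}. For $\Omega_0$ all blocks are singletons. For $\Omega_1$ the blocks of size two are the edges of $\cM$.

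\medskip
\noindent\emph{Step 1: states.}
A \emph{state} is a set $S\subseteq V\setminus G$ that is independent in $\cB$. Let $G_S$ be the set of $c\in G$ for which $S\cup\{c\}$ is independent. By (F1) and Lemma~\ref{lem:good}, there is a forest $\Gamma_S$ on $G_S$, each of whose edges meets $Q$, such that for $I\subseteq G_S$ the set $S\cup I$ is independent in $\cB$ exactly when $I$ is independent in $\Gamma_S$. The \emph{image} of $S$ consists of the sets $\phi(S\cup I)$ for these $I$. No centre in $G$ has level $s$, so the image lies in one of $\Omega_0,\Omega_1$. Call that family $\Omega$, and let $\rho'\in\{0,\rho\}$ be its number of blocks of size two.

By Lemma~\ref{lem:good},
\[
 |N(S\cup I)|=|N(S)|+\sum_{c\in I}|N(c)\setminus N(S)|+O(1).
\]
Identify subsets of $[s]$ with their indicator vectors and put $b(c)=\phi(S\cup\{c\})-\phi(S)$. Using \eqref{eq:phi} and comparing powers of $n$, we obtain
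\begin{equation}\label{eq:affine}
 \phi(S\cup I)=\phi(S)+\sum_{c\in I}b(c).
\end{equation}
If $b(c)\neq0$, then its highest non-zero coordinate is $+1$, because $|N(\cdot)|$ is increasing.

Say that $c$ \emph{touches} a block if $b(c)$ is non-zero on it. Centres that are non-adjacent in $\Gamma_S$ cannot touch the same block. Indeed, by \eqref{eq:affine}, changing one coordinate twice would produce an entry outside $\{0,1\}$. Changing the two coordinates of a block independently would produce a member of $\Omega$ containing the whole block.

\medskip
\noindent\emph{Step 2: the defect of a state.}
Let $G'=\{c\in G_S\mid b(c)\neq0\}$. Choose a maximum matching in $\Gamma_S[G']$, with $\nu$ edges. Its edges and the unmatched vertices of $G'$ are the \emph{pieces}; there are $|G'|-\nu$ of them. Put
\[
 \delta_1=s-1-|G'|,\qquad \delta_2=(s-1-\rho')-(|G'|-\nu),
\]
so that $\nu=\rho'-\delta_1+\delta_2$. Clearly $\delta_1\geq0$. By K\"onig's theorem, the forest $\Gamma_S[G']$ has an independent set of size $|G'|-\nu$. Its members touch disjoint non-empty sets of the $s-1-\rho'$ blocks, so $\delta_2\geq0$.

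Choose a maximal collection of disjoint pairs of pieces such that the two pieces in each pair are joined by an edge of $\Gamma_S$. Let $\delta_3$ be the number of pairs, and call the other pieces \emph{free}. No edge joins two free pieces. Let $\delta_4$ count the free pieces $\{c,c'\}$ with $c\neq c'$ and $b(c)=b(c')$. The \emph{defect} of $S$ is $\Delta(S)=\delta_1+\delta_2+\delta_3+\delta_4$.

There are $2^{|G'|}(3/4)^\nu$ ways to choose at most one vertex from each piece. Independence rules out at least a ninth of the choices in each joined pair. Each piece counted by $\delta_4$ gives two values in \eqref{eq:affine} instead of three. Since $|\Omega|=2^{s-1}(3/4)^{\rho'}$, the image of $S$ has size at most
\begin{equation}\label{eq:image}
 (2/3)^{\delta_1}(3/4)^{\delta_2}(8/9)^{\delta_3}(2/3)^{\delta_4}|\Omega|\leq(8/9)^{\Delta(S)}|\Omega|.
\end{equation}

\medskip
\noindent\emph{Step 3: states containing $w$ have large defect.}
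The images of the at most $2^{5m+2}$ states contained in $C\setminus G$ cover $\Omega_1$. By \eqref{eq:image}, one of those with image in $\Omega_1$ has defect at most a constant $c_1$. For this state $\nu\geq\rho-c_1$. Each edge of its matching meets $Q$, so
\begin{equation}\label{eq:roots}
 |Q\setminus G|\leq c_1.
\end{equation}

Now let $S$ be any state containing $w$. Since $|G\setminus G'|\leq\delta_1$, at least $r-c_1-\delta_1$ of the pairs in (F2) lie in $G'$, and these are edges of $\Gamma_S$. If $\rho'=0$, it follows that $r-c_1-\delta_1\leq\nu\leq\delta_2$.

Suppose instead that $\rho'=\rho$. The chosen matching has at least $\rho-\delta_1$ edges, each meeting $Q$, so at most $\delta_1$ of them lie inside $Q$. Thus at least $r-c_1-2\delta_1$ of the pairs in (F2) join distinct pieces. Each such pair meets a piece that is not free, so $r-c_1-2\delta_1\leq4\delta_3$. In both cases,
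\begin{equation}\label{eq:large}
 \Delta(S)\geq(r-c_1)/4.
\end{equation}

\medskip
\noindent\emph{Step 4: states of small defect give few tame functions.}
Let $E$ be the union of $C\setminus G$, $Q\setminus G$, $V(\cR)$ and the set of hubs. It is disjoint from $G$. By \eqref{eq:R}, $\id_p(\cR)\in\{1,q,\dots,q^m\}$, so Lemma~\ref{lem:compact}(a) bounds $|V(\cR)|$ by a constant. Together with \eqref{eq:roots}, this shows that $2^{|E|}\leq K$ for a constant integer $K$. From now on, consider only states $S\subseteq E$, and fix one large $n$ in our sequence.

For $I$ independent in $\Gamma_S$, put
\[
 g_S(I)=\mathbb{P}\big(X\text{ is independent in }\cF\cup\cL\text{ and }X\cap(E\cup G)=S\cup I\big).
\]
Consider an edge $e$ of $\cF\cup\cL$ with $e\cap E\subseteq S$. It contains a centre, since otherwise an edge of $\cR$ would lie in $S$. By this and (F1), $e$ has at most one vertex outside $E\cup G$, and if it has one, then it has at most one vertex in $G$. Consequently there are a number $\gamma>0$ and sets of vertices $W$ and $W_c$, depending on $S$ but not on $I$, such that
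\[
 g_S(I)=\gamma\lambda^{|I|}q^{|W\cup\bigcup_{c\in I}W_c|}.
\]
The size of a union is submodular. So, for distinct $c,c'\notin I$ with $I\cup\{c,c'\}$ independent,
\begin{equation}\label{eq:super}
 g_S(I\cup\{c\})\,g_S(I\cup\{c'\})\leq g_S(I)\,g_S(I\cup\{c,c'\}).
\end{equation}
Define the \emph{share} of $(S,I)$ to be $g_S(I)/(q^{s+m}\lambda^{|T|}q^{a(T)})$, where $T=\phi(S\cup I)$. By \eqref{eq:class}, the shares belonging to each $T$ sum to $1$.

We claim that the total share of a state $S$, as a function of $T$, is a sum of at most $2^{8\Delta(S)}$ tame functions. There are $s-1-\rho'-\delta_2-2\delta_3$ free pieces, and they touch disjoint non-empty sets of blocks. So at most $\delta_2+2\delta_3$ of them touch more than one block. Set aside these pieces, the pieces counted by $\delta_4$, the pieces that are not free, and $G_S\setminus G'$. This sets aside at most $\delta_1+2\delta_2+8\delta_3+2\delta_4\leq8\Delta(S)$ centres.

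Fix the intersection of $I$ with the centres set aside, and remove its neighbours in $\Gamma_S$ from the other pieces. Now $I$ is obtained by choosing at most one vertex from each remaining piece, with no further restriction. Each piece changes only its own block, and different choices in a piece have different effects. So $I\mapsto\phi(S\cup I)$ is injective, and its range is a product over the blocks. Let $f(T)$ be the corresponding share for $T$ in this range, and $0$ otherwise.

To check \eqref{eq:tame}, we may assume that $T_1$ and $T_2$ lie in the range. Then so do $T$ and $T_{12}$. The highest non-zero coordinate of each $b(c)$ is $+1$, so a block is non-empty whenever a vertex of its piece is chosen. Hence additions to $T$ correspond to additions to $I$, and deletions to deletions. The denominators of the shares cancel in \eqref{eq:tame}, which therefore follows from \eqref{eq:super}. This proves the claim.

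\medskip
\noindent\emph{Step 5: the contradiction.}
Define constants $0=d_0<d_1<\dots<d_{K+1}$ so that
\[
 K(8/9)^{d_{i+1}}<3^{-3M_i-3},\qquad\text{where }M_i=K2^{8d_i},
\]
and choose $r>c_1+4d_{K+1}$. There are at most $K$ states, so for some $i\leq K$ no state has defect in $(d_i,d_{i+1}]$.

Since $w$ is not a loop, $\{w\}$ is a state. By \eqref{eq:large}, its defect exceeds $d_{i+1}$. Let $\Omega$ be the one of $\Omega_0,\Omega_1$ that contains its image. On $\Omega$, the total share of the states with defect at most $d_i$ is a sum of at most $M_i$ tame functions. This sum is less than $1$ exactly on the union $\cD$ of the images in $\Omega$ of the other states. Thus $\cD\neq\emptyset$, and by \eqref{eq:image},
\[
 |\cD|\leq K(8/9)^{d_{i+1}}|\Omega|<3^{-3M_i-3}|\Omega|.
\]
This contradicts Lemma~\ref{lem:tame}.
\end{proof}

\subsection{The construction}

We now assemble the steps.

\begin{mainB}
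For every $k\geq3$, $p\in(0,1)$ and $m\geq1$, there is a countable $k$-uniform hypergraph $\cH$ with $\id_p(\cH)>0$ such that every finite hypergraph of rank at most $k$ with independence $p$-density $\id_p(\cH)$ has at least $m$ edges of size $k-1$.
\end{mainB}

\begin{proof}
Put $t=m+2$, and fix a set $Z$ of size $k-3$ and further vertices $v_1,\dots,v_t$. We shall choose $\cF_0,\dots,\cF_{m+1}$ as in \eqref{eq:layers}, with $\cF_j$ avoiding $Z$ and $v_{j+1},\dots,v_t$. Put
\[
 \cH_j=Z*\big(\cF_j\cup\{\{v_{j+1}\},\dots,\{v_t\}\}\big),\qquad x_j=\id_p(\cH_j).
\]
For $\cL$ of rank at most two avoiding $Z$ and $v_{j+1},\dots,v_t$, let $\cH_j(\cL)$ be obtained by replacing the edge $Z\cup\{v_{j+1}\}$ with $(Z\cup\{v_{j+1}\})*\cL$. Then
\begin{equation}\label{eq:increment}
 \id_p(\cH_j(\cL))=x_j+p^{k-2}q^{t-j-1}\id_p(\cF_j\cup\cL).
\end{equation}
All these densities exceed $1-p^{k-3}$, so none of their realizations has an edge of size less than $k-2$. We maintain the following property.
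\begin{itemize}
\item[$(*_j)$] Up to isomorphism, $\cH_j$ is the only realization of $x_j$ with at least $t-j$ edges of size $k-2$.
\end{itemize}
Property $(*_0)$ follows from Lemma~\ref{lem:KK}, since each further edge of a reduced hypergraph strictly lowers the density.

\medskip
\noindent\emph{Claim.} Assume $(*_j)$ and let $s$ be sufficiently large. Fix a $3$-uniform $\cJ$ on $[s]$ and $\sigma\geq0$, and let $n$ be sufficiently large. Then every realization $\cH$ of
\begin{equation}\label{eq:target}
 x=x_j+p^{k-2}q^{t-j-1+\sigma}\id_p(\cJ_n)
\end{equation}
with at least $t-j-1$ edges of size $k-2$ is isomorphic to $\cH_j(\cL)$ for some reduced $\cL$ satisfying \eqref{eq:match} with $\cF=\cF_j$.

\medskip
To prove the claim, use \eqref{eq:Jn} and Lemma~\ref{lem:compact} to choose $s$ so large that part (b) of that lemma applies to $\cH$ and $x_j$, and $s>2^{|V(\cC)|}$ for every realization $\cC$ of $x_j$. Let $\cC$ be the realization that the lemma associates with $\cH$. Every edge of $\cH$ of size $k-2$ is then an edge of $\cC$.

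Suppose first that, for infinitely many $n$, every edge of $\cC$ of size $k-2$ is also an edge of $\cH$. Then each edge of $\cH$ has at most one vertex outside $V(\cC)$. So, given $X\cap V(\cC)$, the probability that $X$ is independent in $\cH$ is zero or a power of $q$, and it is $1$ if $X\cap V(\cC)$ is independent in $\cC$. Along a subsequence, $x-x_j$ is therefore a sum of at most $2^{|V(\cC)|}<s$ powers of $q$ with fixed positive coefficients. The sum in \eqref{eq:Jn} has more than $s$ terms, so this contradicts the surjectivity in Lemma~\ref{lem:separate}.

For large $n$, then, $\cC$ has at least $t-j$ edges of size $k-2$. By $(*_j)$ we may assume that $\cC=\cH_j$. Exactly one of its edges of size $k-2$ is missing from $\cH$, and by symmetry we may assume that it is $Z\cup\{v_{j+1}\}$. All other edges of $\cC$ belong to $\cH$. Since $\cH$ is reduced, its remaining edges contain $Z\cup\{v_{j+1}\}$ and avoid $v_{j+2},\dots,v_t$. Thus $\cH=\cH_j(\cL)$, and \eqref{eq:increment} proves the claim.

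\medskip
Let $r$ be given by Proposition~\ref{prop:loops}. For $j=0,\dots,m$, choose $s\geq\max\{r+m,|V(\cF_j)|\}$ large enough for the claim. Label the vertices of $\cF_j$ by distinct elements of $[s]$, regard the other elements of $[s]$ as new vertices, and take $\cJ=\cF_j$ and $\sigma=0$. Choose $n$ large enough for the claim and for Lemma~\ref{lem:rigid}, and let $\Sigma_{j+1}$ consist of the stars attached in $\cJ_n$. Then $\cH_{j+1}=\cH_j(\Sigma_{j+1})$, and the claim and Lemma~\ref{lem:rigid} give $(*_{j+1})$.

For the last step, take $j=m+1$ and $\sigma=m$. Choose $s$ large, take $\cJ=\{s\}*\cM$ as in Proposition~\ref{prop:loops}, and then choose $n$ large. Let $x>0$ be given by \eqref{eq:target}. Since $t-j-1=0$, the claim applies to every realization of $x$. By Proposition~\ref{prop:loops}, every such realization contains, after relabelling, the $m$ edges $Z\cup\{v_t,v_i\}$, $1\leq i\leq m$, which have size $k-1$. The minimal edges of any finite hypergraph of rank at most $k$ and density $x$ form a realization, so such a hypergraph also has $m$ edges of this size.

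It remains to check that $x\in\mathbf{H}_{k,p}$. Identify $v_{m+1}$ with $s$. Pair each root in $Q_{m+1}\setminus\{v_1,\dots,v_m\}$ with one of its leaves in $\Sigma_{m+1}$, and identify these pairs with the edges of $\cM$. Regard the other elements of $[s]$ as new vertices. Let $\cL$ consist of loops at $v_1,\dots,v_m$ and the stars of $\cJ_n$, placing all unused leaves of $\Sigma_{m+1}$ among the $n^s$ leaves of the star at $s$. This is possible for large $n$.

Every edge of $\cF_{m+1}$ not in $\cJ$ now contains an edge of $\cL$. Hence $\id_p(\cF_{m+1}\cup\cL)=q^m\id_p(\cJ_n)$, and $\cH_{m+1}(\cL)$ has density $x$. Replacing each of its edges of size less than $k$ by an infinite $k$-uniform sunflower gives the required countable hypergraph.
\end{proof}

\section{Open Problems}\label{sec:open}

The proof of Proposition~\ref{prop:uniform} needs a large sunflower, and so it says nothing about hypergraphs with few vertices. This is the only source of the exceptions in Theorem~\ref{thm:main}(a).

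\begin{question}
For $k\geq4$, is every positive element of $\mathbf{H}_{k,1/2}$ the independence density of a finite hypergraph whose edges all have size $k-1$ or $k$?
\end{question}

By Theorem~\ref{thm:main}(b), the number $K(k)$ in Corollary~\ref{cor:uniform} cannot equal $k$ when $k\geq3$. If finitely many exceptions are allowed, the proof shows that $k+2$ suffices.

\begin{question}
What is the least possible value of $K(k)$?
\end{question}

Finally, we saw in the introduction that the analogue of Theorem~\ref{thm:main}(a) can hold only if $1/p$ is an algebraic integer.

\begin{question}
For which $p$ does the analogue of Theorem~\ref{thm:main}(a) hold? In particular, does it hold for $p=1/3$?
\end{question}

\end{document}
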